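# The Pekar–Fröhlich polaron in a finite quantum well at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binding energy and the in-plane effective mass of a polaron in a finite quantum well are studied without expanding in the coupling constant $\alpha$. For any symmetric single well, at any width and any $\alpha$, both quantities are proved to lie between their three- and two-dimensional values. The exact leading corrections to the three-dimensional values are derived for narrow and for wide wells. The mass correction is fixed by the quartic term of the bulk polaron dispersion and is always positive. For fixed material parameters, the peak of the mass known from second-order calculations therefore exists at every coupling, and the energy has a peak as well. For a rectangular well with width-dependent mean parameters we obtain explicit sufficient conditions for both peaks.

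## I. Introduction

An electron confined to a layer of a polar semiconductor carries a phonon cloud whose energy and inertia depend on the layer width. At weak coupling the binding energy is $\alpha\hbar\omega$ in three dimensions (3D) and $\pi\alpha\hbar\omega/2$ in two (2D). The relative mass shifts are $\alpha/6$ and $\pi\alpha/8$, respectively [1]. A well of finite depth should return the polaron to the 3D regime both when it is very wide and when it is very narrow.

Finite wells have been treated by second-order perturbation theory with confined and interface modes [2,3], by variational methods [4], and in the fractional-dimensional approach [5]. Smondyrev, Gerlach and Dzero (SGD) [6] replaced the heterostructure by an effective medium with one bulk phonon mode. Their second-order computations for the rectangular and Rosen–Morse wells show the two 3D limits, a peak of the mass, and a nearly monotonic energy. They left open whether the energy has a peak when the barrier material has the larger polaron shift.

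Much more is known rigorously in the bulk. The polaron path measure is a mixture of Gaussian measures [7]. This leads to concavity of the energy in the squared momentum [8] and, with correlation inequalities, to monotonicity of the mass in $\alpha$ [9]. Lieb and Seiringer [10] showed that the bulk mass governs the energy in a weak, slowly varying potential. We know of no corresponding results for the in-plane mass of a confined polaron.

The goal of this paper is to treat the SGD Hamiltonian to all orders in $\alpha$. In Sec. III we prove the 3D and 2D bounds, Eqs. (3.1) and (3.2), using the correlation method of Refs. [9,11,12]. In Sec. IV we derive the asymptotics (4.1) and (4.2). The energy formula extends Ref. [10] to wells of fixed depth. The mechanism behind the mass formula is familiar from band nonparabolicity [13], but here the nonparabolicity is produced by the phonons. In Sec. V we apply the results to the two wells of SGD.

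## II. Formulation of the model

We set $\hbar=m=\omega=1$, where $m$ and $\omega$ are the band mass and phonon frequency of the effective medium. At in-plane momentum $\mathbf P$ the Hamiltonian is

$$H(\mathbf P)=\tfrac12(\mathbf P-\boldsymbol\Pi_\parallel)^2+\tfrac12p_z^2+V(z)+N+H_{int},\tag{2.1}$$

$$H_{int}=-\Big(\frac{\alpha}{2\sqrt2\,\pi^2}\Big)^{1/2}\int\frac{d^3k}{k}\big(a_{\mathbf k}e^{ik_zz}+a^\dagger_{\mathbf k}e^{-ik_zz}\big).$$

Here $N$ and $\boldsymbol\Pi$ are the phonon number and momentum, $\alpha>0$, and $0\le V\le V_0$. We call $V$ a *single well* if it is even and nondecreasing in $|z|$.

Let $E(P)$ and $E_{el}$ be the bottoms of the spectra of $H(\mathbf P)$ and of $p_z^2/2+V$. The binding energy and the effective mass are

$$B=E_{el}-E(0),\qquad \frac1{2M}=\lim_{P\to0}\frac{E(P)-E(0)}{P^2}.\tag{2.2}$$

The bulk polaron has the Hamiltonian

$$H_3(\mathbf K)=\tfrac12(\mathbf K-\boldsymbol\Pi)^2+N+H_{int}|_{z=0}.$$

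The 2D polaron is obtained from (2.1) by fixing $z=0$ and dropping $p_z^2/2+V$. We denote their energies by $E_d$ and their masses by $M_d$, and put $B_d=-E_d(0)$, for $d=3,2$.

We use the following known facts.

**(i)** $H_{int}$ is form bounded by $(\mathbf P-\boldsymbol\Pi_\parallel)^2+N$ with arbitrarily small relative bound, uniformly in $\mathbf P$ and $z$. The form bound of its part with $k_\parallel>\Lambda$ vanishes as $\Lambda\to\infty$. This is the Lieb–Yamazaki commutator estimate [14], applied with the in-plane momentum.

**(ii)** Write $E_3(\mathbf K)=\mathcal E(K^2)$. The function $\mathcal E$ is nondecreasing. Near zero it is strictly increasing and strictly concave, and $1<M_3<\infty$ [8]. For small $K$, $E_3(\mathbf K)$ is a simple isolated eigenvalue [15,16]. It is therefore analytic in $\mathbf K$ and $\alpha$.

**(iii)** There is a measure $\mu$ on pairs $0\le\sigma^2\le\tau$ such that, for small $x\ge0$, $\mathcal E(x)$ is the unique solution of

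$$\int e^{\mathcal E(x)\tau-x\sigma^2/2}\,d\mu=1.$$

The integral stays finite when $\mathcal E(x)$ is slightly increased [8].

Define $b$ by

$$E_3(\mathbf K)=-B_3+\frac{K^2}{2M_3}-bK^4+O(K^6).\tag{2.3}$$

Differentiating (iii) twice at $x=0$ gives

$$2b\int\tau\, e^{\mathcal E(0)\tau}d\mu=\int\big(\mathcal E'(0)\tau-\sigma^2/2\big)^2e^{\mathcal E(0)\tau}d\mu .$$

If the right side vanished, a linear function would solve (iii), contrary to strict concavity. Hence **$b>0$ at every coupling**.

## III. Bounds at arbitrary width

In this section we prove that, for every single well and all $\alpha$ and $P$,

$$E_2(P)-E_2(0)\le E(P)-E(0)\le E_3(P)-E_3(0),\tag{3.1}$$

and

$$M_3\le M\le M_2,\qquad B_3\le B\le B_2.\tag{3.2}$$

The inequality $B\ge B_3$ is a binding inequality of a standard type [17] and is included for completeness.

### A. Path integral

Let $g(z)$ be the standard normal density and $\Omega$ the phonon vacuum. Put $Z_T(P)=\langle g\Omega,e^{-TH(\mathbf P)}g\Omega\rangle$. The Feynman–Kac formula [15,16] gives

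$$Z_T(P)=\mathbb E\big[e^{i\mathbf P\cdot\boldsymbol\rho_T}e^SF\big],\tag{3.3}$$

$$S=\frac{\alpha}{\sqrt2}\iint_{0<s<t<T}\frac{e^{-(t-s)}\,ds\,dt}{|\mathbf r_t-\mathbf r_s|},\qquad F=g(z_T)\,e^{-\int_0^TV(z_t)dt}.$$

Here $\mathbf r_t=(\boldsymbol\rho_t,z_t)$ is a Brownian motion with $\boldsymbol\rho_0=0$ and with $z_0$ distributed according to $g$. The vacuum amplitude $Z_{3,T}(P)$ of the bulk polaron is (3.3) without $F$. The amplitude $Z_{2,T}(P)$ is obtained by also replacing $\mathbf r$ with $\boldsymbol\rho$ in $S$.

These amplitudes determine the energies:

$$E(P)=-\lim_{T\to\infty}T^{-1}\ln Z_T(P).\tag{3.4}$$

To see this, we adapt the positivity argument used in the bulk [18]. Describe each phonon by $\mathbf k_\parallel$ and by the coordinate $\zeta$ conjugate to $k_z$. The coupling function becomes a negative multiple of $K_0(k_\parallel|z-\zeta|)>0$. The other terms of (2.1) generate a positivity-preserving semigroup.

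With a cutoff $k_\parallel\le\Lambda$ the coupling is square integrable. Every term of the Dyson series for $e^{-TH}$ then has a nonnegative kernel that increases with $\Lambda$, and by (i) the cutoff can be removed. Thus $e^{-TH}$ preserves positivity. The pure emission terms show that $\psi_+=e^{-H}g\Omega$ is strictly positive.

The vectors satisfying $|\psi|\le C\psi_+$ for some $C$ are dense, and they obey $\langle\psi,e^{-TH}\psi\rangle\le C^2Z_{T+2}(P)$. This proves (3.4). The same argument in the momentum representation applies to $E_2$ and $E_3$.

### B. Gaussian decomposition

Following Ref. [7], we insert $1/r=\sqrt{2/\pi}\int_0^\infty e^{-\nu^2r^2/2}d\nu$ in $S$. Restrict the integral to $\nu\le R$ and divide the region of $(s,t,\nu)$ into finitely many cells. Cell $i$ has a sample point $(s_i,t_i,\nu_i)$ and the weight $w_i=(\alpha/\sqrt\pi)\int_{\rm cell}e^{-(t-s)}ds\,dt\,d\nu$. Replace $e^S$ by

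$$\prod_i\Big(1+w_ie^{-\nu_i^2|\mathbf r_{t_i}-\mathbf r_{s_i}|^2/2}\Big).\tag{3.5}$$

By dominated convergence, the amplitudes are recovered when first the mesh tends to zero and then $R\to\infty$. It is therefore enough to prove inequalities for (3.5).

Expanding the product gives a sum over subsets $\xi$ of the cells. In each term the three Cartesian components are independent. For a one-dimensional Brownian motion $X$ put

$$\Phi(\xi)=\mathbb E\prod_{i\in\xi}e^{-\nu_i^2(X_{t_i}-X_{s_i})^2/2},$$

and let $\mathbb E_\xi$ be the expectation reweighted by this product. It is a centered Gaussian expectation. Define

$$Y_P(\xi)=e^{-P^2\mathbb E_\xi(X_T-X_0)^2/2},\qquad \Psi(\xi)=\mathbb E_\xi F,$$

where in $\Psi$ the process $X$ is $z$. Let $\langle\cdot\rangle_d$ be the average over $\xi$ with weights proportional to $\Phi(\xi)^d\prod_{i\in\xi}w_i$. Then

$$\frac{Z_T(P)}{Z_{3,T}(0)}=\langle Y_P\Psi\rangle_3,\qquad \frac{Z_T(P)}{Z_{2,T}(0)}=\langle Y_P\Phi\Psi\rangle_2,\qquad \frac{Z_{d,T}(P)}{Z_{d,T}(0)}=\langle Y_P\rangle_d.\tag{3.6}$$

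In particular, $\ln Z_T$ is convex in $P^2$. So $E$ is concave in $P^2$, the limit (2.2) exists, and

$$\frac1{2M}=\sup_{P>0}\frac{E(P)-E(0)}{P^2}.\tag{3.7}$$

### C. Comparison of the three systems

Add a cell $i\notin\xi$, and write $\Delta=X_{t_i}-X_{s_i}$. Gaussian integration gives

$$\frac{\Phi(\xi\cup i)}{\Phi(\xi)}=(1+\nu_i^2\mathbb E_\xi\Delta^2)^{-1/2},\qquad 
\mathbb E_{\xi\cup i}A^2=\mathbb E_\xi A^2-\frac{\nu_i^2(\mathbb E_\xi A\Delta)^2}{1+\nu_i^2\mathbb E_\xi\Delta^2}$$

for every linear functional $A$ of the path. Thus the covariance decreases as $\xi$ grows. We need four monotonicity properties.

1. $Y_P$ is increasing in $\xi$.

2. The ratio $\Phi(\xi\cup i)/\Phi(\xi)$ is increasing in $\xi$. Hence the weights of $\langle\cdot\rangle_d$ are log-supermodular. By the FKG theorem [19], increasing functions of $\xi$ are then positively correlated.

3. $\Psi$ is increasing when $V$ is a single well. Indeed, replace $\int V\,dt$ by a Riemann sum. Then $F$ is a positive superposition of indicators of symmetric boxes $\{|z_{t_j}|\le a_j\}$, with $a_j=\infty$ allowed. By Anderson's theorem [20], the centered Gaussian probability of a symmetric convex set increases when the covariance decreases. The Riemann sums converge almost surely, because $V$ has only countably many discontinuities.

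4. $\Phi\Psi$ is decreasing for every $V$. It is the expectation of $F\ge0$ times one factor not exceeding $1$ for each cell of $\xi$.

Properties 1–4 give

$$\langle Y_P\Psi\rangle_3\ge\langle Y_P\rangle_3\langle\Psi\rangle_3,\qquad \langle Y_P\Phi\Psi\rangle_2\le\langle Y_P\rangle_2\langle\Phi\Psi\rangle_2 .$$

By (3.6) this means

$$\frac{Z_{3,T}(P)}{Z_{3,T}(0)}\le\frac{Z_T(P)}{Z_T(0)}\le\frac{Z_{2,T}(P)}{Z_{2,T}(0)}.$$

Equation (3.4) now yields (3.1), and the limit $P\to0$ yields the mass bounds.

Comparison with $\xi=\emptyset$ in properties 3 and 4 gives $Z_{3,T}(0)\,\mathbb EF\le Z_T(0)\le Z_{2,T}(0)\,\mathbb EF$. Since $-T^{-1}\ln\mathbb EF\to E_{el}$, the energy bounds follow.

The bounds $M\le M_2$ and $B\le B_2$ did not use property 3. They hold for an arbitrary multilayer profile.

## IV. Narrow and wide wells

We now take the potential $V_L(z)=V(z/L)$, with no symmetry assumption, and consider three limits.

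- **(N) Narrow well:** $L\to0$, with $0<\int(V_0-V)\,dy<\infty$. We put $\lambda=L\int(V_0-V)\,dy$.
- **(F) Wide well with a flat bottom:** $L\to\infty$, with $V=0$ on $[-\frac12,\frac12]$.
- **(S) Wide well with a smooth bottom:** $L\to\infty$, with $V(y)/y^2\to\kappa>0$ as $y\to0$.

In (F) and (S) we assume that $V$ is bounded away from zero outside every neighborhood of its bottom.

Each case has a length $\ell\to\infty$ and a reference energy $V_*$ for which $W_L(y)=\ell^2[V_L(\ell y)-V_*]$ approaches a limit $W$. Let $\varepsilon(a)$ be the lowest eigenvalue of $-a\,d^2/dy^2+W$.

| Case | $\ell$ | $V_*$ | $W$ | $\varepsilon(a)$ |
|---|---|---|---|---|
| N | $1/\lambda$ | $V_0$ | $-\delta(y)$ | $-1/(4a)$ |
| F | $L$ | $0$ | hard walls at $\pm\frac12$ | $\pi^2a$ |
| S | $\sqrt L$ | $0$ | $\kappa y^2$ | $\sqrt{\kappa a}$ |

We shall prove that, for every $\alpha>0$ and with $a_3=1/(2M_3)$,

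$$B-B_3=\ell^{-2}\big[\varepsilon(\tfrac12)-\varepsilon(a_3)+o(1)\big],\tag{4.1}$$

$$M-M_3=4bM_3^2\,\ell^{-2}\big[\varepsilon'(a_3)+o(1)\big].\tag{4.2}$$

The quantity $\ell^{-2}\varepsilon'(a_3)$ is $\langle p_z^2\rangle$ for a particle of mass $M_3$ in the limiting well.

An energy expansion at real $P$ does not by itself imply (4.2), since its remainder cannot be differentiated. Moreover, the gap above the ground state closes like $\ell^{-2}$. We deal with this by a transformation which makes the $P$ dependence small relative to the transverse kinetic energy.

### A. Transverse kinetic energy of the polaron

Take $\mathbf P$ along the $x$ axis. Conjugation with $e^{iz\Pi_z}$ brings (2.1) to the form

$$H_3(P,0,Q)+V_L(z),\qquad Q=-i\,d/dz.$$

In this subsection $Q$ is a real number. The positive constants $c,C$ are independent of $Q$ and of small $P$, and locally uniform in $\alpha$.

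On the common form domain introduce the norms

$$\|\psi\|_Q^2=\langle\psi,[1+\boldsymbol\Pi_\parallel^2+(Q-\Pi_z)^2+N]\psi\rangle.$$

They satisfy

$$\|\chi\|_Q\le C(1+|Q|)\|\chi\|_0,\qquad(1+|Q|)\,|\langle\chi,\psi\rangle|\le C\|\chi\|_0\|\psi\|_Q.\tag{4.3}$$

The second inequality follows from $1+|Q|\le(1+|\Pi_z|)(1+|Q-\Pi_z|)$.

Let $\phi$ be the normalized ground state of $H_3(0)$. Write $\psi=f\phi+\psi^\perp$ with $\psi^\perp\perp\phi$, and define

$$n_Q(\psi)^2=Q^2|f|^2+\|\psi^\perp\|_Q^2 .$$

By (4.3), $n_Q(\psi)\le C\|\psi\|_Q$.

*Lower bound at $P=0$.* Let $t_0$ be the form of $H_3(0,0,Q)-\mathcal E(0)$. We claim that

$$t_0[\psi]\ge c\,n_Q(\psi)^2.\tag{4.4}$$

By (i), $\|\psi\|_Q^2\le C(t_0[\psi]+\|\psi\|^2)$. Fix a small $q>0$. For $|Q|\ge q$, fact (ii) gives $t_0[\psi]\ge c\|\psi\|^2$, and (4.4) follows.

For $|Q|<q$ write $\psi=\beta\phi^Q+\chi$, where $\phi^Q$ is the normalized ground state of $H_3(0,0,Q)$ and $\chi\perp\phi^Q$. The spectral gap and $\mathcal E'(0)>0$ give

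$$t_0[\psi]\ge c\,(Q^2|\beta|^2+\|\chi\|_Q^2).$$

By analyticity we may choose $\phi^Q$ with $\|\phi^Q-\phi\|_0\le C|Q|$. Hence $n_Q(\phi^Q)\le C|Q|$, and (4.4) follows from the triangle inequality for $n_Q$.

*Dependence on $P$.* For small complex $P$ let $J_P$ be the rank-one eigenprojection of $H_3(P,0,0)$ belonging to $\mathcal E(P^2)$. Its right and left eigenvectors are analytic in the norm $\|\cdot\|_0$. By (4.3), $J_P-J_0$ has operator norm at most $C|P|$ in every norm $\|\cdot\|_Q$. The standard intertwining operator [21]

$$U_P=[1-(J_P-J_0)^2]^{-1/2}\,[J_PJ_0+(1-J_P)(1-J_0)]$$

is therefore analytic in $P$. It is bounded, together with its inverse, uniformly in all these norms. It satisfies $U_PJ_0=J_PU_P$ and $U_{\bar P}^\dagger=U_P^{-1}$. Since it acts only on the phonons and does not depend on $Q$, it commutes with $V_L(z)$.

Let $t_P$ be the form of $U_P^{-1}[H_3(P,0,Q)-\mathcal E(P^2)]U_P$, and put $v_P=U_P^{-1}\Pi_zU_P\phi$. Reflection in the plane of the layers gives $v_P\perp\phi$. Use

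$$H_3(P,0,Q)=H_3(P,0,0)-Q\Pi_z+Q^2/2.$$

For $\psi_j=f_j\phi+\psi_j^\perp$ we obtain

$$t_P[\psi_1,\psi_2]=\tfrac12Q^2\bar f_1f_2-Q\bar f_1\langle v_{\bar P},\psi_2^\perp\rangle-Qf_2\langle\psi_1^\perp,v_P\rangle+t_P[\psi_1^\perp,\psi_2^\perp].\tag{4.5}$$

Each term is bounded by $C\,n_Q(\psi_1)n_Q(\psi_2)$. The Schwarz lemma and (4.4) now give

$$\big|(t_P-t_0)[\psi_1,\psi_2]\big|\le C|P|\;t_0[\psi_1]^{1/2}\,t_0[\psi_2]^{1/2}.\tag{4.6}$$

The essential point is that (4.6) contains no additive constant. It also shows that (4.4) remains valid for $t_P$ at small real $P$.

*Elimination of $\psi^\perp$.* For such $P$, let $R_P(Q)$ be the inverse of the operator defined by $t_P$ on the orthogonal complement of $\phi$. Minimizing (4.5) over $\psi^\perp$ gives

$$t_P[\psi]\ge\theta_P(Q)\,Q^2|f|^2,\qquad\theta_P(Q)=\tfrac12-\langle v_P,R_P(Q)v_P\rangle\ge c.\tag{4.7}$$

The function $\theta_P$ is continuous in $Q$. Its value at $Q=0$ is the second-order perturbation coefficient of $\mathcal E(P^2+Q^2)$ in $Q$, so

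$$\theta_P(0)=\mathcal E'(P^2).$$

With $\eta_P=R_P(0)v_P$, Eq. (4.5) also gives

$$t_P[\phi+Q\eta_P]=\mathcal E'(P^2)Q^2+O(|Q|^3+Q^4).\tag{4.8}$$

### B. Energy at real momentum

Now let $\psi(z)=f(z)\phi+\psi^\perp(z)$, and let $\mathsf t_P$ be $t_P$ integrated over the Fourier variable $Q$. Put

$$h_P=\mathsf t_P+V_L-V_*.$$

For real $P$ this is unitarily equivalent to $H(\mathbf P)-\mathcal E(P^2)-V_*$. From (4.4) and (4.6),

$$\mathsf t_P[\psi]\ge c\Big(\|f'\|^2+\|\psi^\perp\|^2+\sup_z\|\psi^\perp(z)\|^2\Big).\tag{4.9}$$

The last term comes from the one-dimensional Sobolev inequality applied to $e^{-iz\Pi_z}\psi^\perp(z)$.

The potential has no cross terms between $f\phi$ and $\psi^\perp$. In case (N),

$$\int(V_0-V_L)\|\psi(z)\|^2dz\le\lambda\big(\|f\|\,\|f'\|+C\,\mathsf t_P[\psi]\big).$$

In the other two cases $V_L-V_*\ge0$. In all three cases, therefore, for large $\ell$,

$$\mathsf t_P\le2h_P+C\ell^{-2}.\tag{4.10}$$

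Fix a small real $P$ and put $a=\mathcal E'(P^2)$. We show that

$$\ell^2\inf{\rm spec}\,h_P\to\varepsilon(a).\tag{4.11}$$

*Upper bound.* Take a normalized smooth function $G$ of compact support, supported between the walls in case (F). Put

$$f(z)=\ell^{-1/2}G(z/\ell),\qquad\psi=f\phi-if'\eta_P.$$

Then $\|\psi(z)\|^2=|f|^2+\|\eta_P\|^2|f'|^2$, so $\|\psi\|\to1$. By (4.8),

$$\ell^2h_P[\psi]\to a\|G'\|^2+\int W|G|^2dy.$$

The infimum of the right side over $G$ is $\varepsilon(a)$.

*Lower bound.* Take a sequence of normalized $\psi_L$ with $\ell^2h_P[\psi_L]$ bounded above. By (4.9) and (4.10), $\|\psi_L^\perp\|\to0$ and the functions $G_L(y)=\ell^{1/2}f_L(\ell y)$ are bounded in $H^1(\mathbb R)$. A subsequence converges to some $G$, weakly in $H^1$ and locally uniformly.

Rescale (4.7), restrict the Fourier integral to a bounded interval, and then enlarge the interval. Weak lower semicontinuity gives

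$$\liminf\ell^2\mathsf t_P[\psi_L]\ge a\|G'\|^2.$$

In case (N), $-W_L$ is a probability density concentrating at the origin, so $\int W_L|G_L|^2\to-|G(0)|^2$. The scaled potential energy of $\psi_L^\perp$ is $O(\lambda)$ by (4.9).

In cases (F) and (S) the potential energy of $\psi_L^\perp$ is nonnegative, and Fatou's lemma applies to $\int W_L|G_L|^2$. The growth of $W_L$ prevents escape to infinity, so $\|G\|=1$. In case (F) it also forces $G$ to vanish outside the walls.

Thus

$$\liminf\ell^2h_P[\psi_L]\ge a\|G'\|^2+\int W|G|^2dy\ge\varepsilon(a)\|G\|^2\ge\varepsilon(a).$$

In case (N) the last step uses $\varepsilon(a)<0$ and $\|G\|\le1$. This proves (4.11).

*Spectral gap.* Repeat the lower bound with each $G_L$ orthogonal to the ground state of the limiting operator. The limit $G$ is then orthogonal to it too. The bound improves to the next min–max value $\varepsilon_2(a)>\varepsilon(a)$, which equals $0$ in case (N). By the min–max principle, $\ell^2h_0$ has a simple lowest eigenvalue tending to $\varepsilon(a_3)$. The rest of its spectrum lies above $\varepsilon_2(a_3)-o(1)$.

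The same argument without phonons gives $E_{el}=V_*+\ell^{-2}[\varepsilon(\frac12)+o(1)]$. Together with (4.11) at $P=0$, this proves (4.1).

### C. Effective mass

By (4.10) we can choose $C_1$, independent of $L$, so that $A=\ell^2h_0+C_1$ satisfies $A\ge1$ and $\ell^2\mathsf t_0\le2A$. Equation (4.6) then gives, for small complex $P$,

$$\big\|A^{-1/2}\ell^2(h_P-h_0)A^{-1/2}\big\|\le C|P|.\tag{4.12}$$

Let $r=[\varepsilon_2(a_3)-\varepsilon(a_3)]/2$. Consider $\zeta$ on the circle $|\zeta-\varepsilon(a_3)|=r$ or on the real half-line to its left. By the gap just proved, $A(\ell^2h_0-\zeta)^{-1}$ is bounded uniformly in $\zeta$ and in large $\ell$.

A Neumann series shows that all these $\zeta$ remain in the resolvent set of $\ell^2h_P$ for $|P|<P_1$, where $P_1$ is independent of $L$. The circle therefore encloses one simple eigenvalue $\epsilon_L(P)$. It is analytic and uniformly bounded for $|P|<P_1$, and for real $P$ it is the bottom of the spectrum. Hence

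$$E(P)=V_*+\mathcal E(P^2)+\ell^{-2}\epsilon_L(P).$$

By (4.11), $\epsilon_L(P)\to\varepsilon(\mathcal E'(P^2))$ on a real segment. Vitali's theorem extends the convergence to a complex disk, and so to all derivatives at $P=0$. Since $\mathcal E''(0)=-2b$,

$$\frac1M=\frac1{M_3}-4b\,\ell^{-2}\big[\varepsilon'(a_3)+o(1)\big],$$

which is (4.2).

All the estimates are locally uniform in $\alpha$, and $\theta_P(Q)$ is jointly continuous in $\alpha$ and $Q$. The proof therefore also applies when $\alpha$ and a prefactor of $V$ depend on $L$ and tend to positive limits. The bulk quantities in (4.1) and (4.2) are then evaluated at the running value of $\alpha$.

## V. Results and discussion

### A. Fixed material parameters

For the rectangular well of width $L$ and the Rosen–Morse well $V_0\tanh^2(z/L)$, Eqs. (4.1) and (4.2) give the following leading terms.

| Well | $B-B_3$ | $M-M_3$ |
|---|---|---|
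| Rectangular, $L\to0$ | $\frac12(M_3-1)V_0^2L^2$ | $4bM_3^4V_0^2L^2$ |
| Rectangular, $L\to\infty$ | $\frac{\pi^2}{2}(1-M_3^{-1})L^{-2}$ | $4\pi^2bM_3^2L^{-2}$ |
| Rosen–Morse, $L\to0$ | $2(M_3-1)V_0^2L^2$ | $16bM_3^4V_0^2L^2$ |
| Rosen–Morse, $L\to\infty$ | $\sqrt{V_0/2}\,(1-M_3^{-1/2})L^{-1}$ | $2\sqrt{2V_0}\,bM_3^{5/2}L^{-1}$ |

All entries are strictly positive. We say that a quantity has a *peak* if at some finite width it exceeds both of its limiting values. Then $B$ and $M$ have a peak in both wells at every coupling, and by (3.2) its height does not exceed the 2D value.

The peaks exist for every single well of class (N) with $V(y)\to0$ as $y\to0$. Indeed, $V\ge0$ implies $E(P)\ge E_3(P)$. Together with (3.2) and (3.7) this gives

$$B_3\le B\le B_3+E_{el},\qquad\frac1{2M_3}\ge\frac1{2M}\ge\frac{E_3(P)-E_3(0)-E_{el}}{P^2}.$$

As $L\to\infty$ we have $E_{el}\to0$. Letting $P\to0$ afterwards shows that $B\to B_3$ and $M\to M_3$. At small $L$ both quantities exceed these values, by (4.1) and (4.2).

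At weak coupling the bulk dispersion is [22]

$$E_3(K)=\frac{K^2}2-\alpha\frac{\sqrt2}{K}\arcsin\frac K{\sqrt2}+O(\alpha^2).$$

Thus $B_3\simeq\alpha$, $M_3\simeq1+\alpha/6$ and $b\simeq3\alpha/160$. To first order in $\alpha$, the four rows of the table reduce to

$$B-B_3\simeq\frac{\alpha}{12}\langle p_z^2\rangle,\qquad M-M_3\simeq\frac{3\alpha}{40}\langle p_z^2\rangle.\tag{5.1}$$

At strong coupling, (3.2) carries the bulk bound $M_3\ge{\rm const}\cdot\alpha^4$ of Ref. [9] over to every single well, with the same constant.

### B. Mean parameters

In ordinary units the energy and mass shifts are $\Delta E=\hbar\omega B$ and $\Delta m=m(M-1)$. SGD average the three quantities

$$1/m,\qquad\omega,\qquad\gamma=\alpha^{1/2}\omega^{3/4}m^{-1/4}$$

over the bare ground-state density. For the rectangular well, the inner and outer materials enter with weights $w$ and $1-w$. The bare wave function gives

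$$w\simeq m_{out}V_0L^2/\hbar^2\quad(L\to0),\qquad1-w=O(L^{-3})\quad(L\to\infty).$$

For a wide well the averaging affects only the order $L^{-3}$. With the bulk quantities taken at $\alpha_{in}$,

$$\Delta E=\hbar\omega_{in}B_3+\frac{\pi^2\hbar^2}{2m_{in}L^2}\Big(1-\frac1{M_3}\Big)+o(L^{-2}),$$

$$\Delta m=m_{in}(M_3-1)+\frac{4\pi^2\hbar\, bM_3^2}{\omega_{in}L^2}+o(L^{-2}).\tag{5.2}$$

Both limits are approached from above, whatever the barrier material. For the energy, this proves within the model the behavior that SGD argued for when they compared their curves with Ref. [3].

For a narrow well the averaging competes with the confinement. To first order in $w$, the relative changes of $m$, $\omega$ and $\alpha$ are $r_mw$, $r_\omega w$ and $r_\alpha w$, where

$$r_m=1-\frac{m_{out}}{m_{in}},\qquad r_\omega=\frac{\omega_{in}}{\omega_{out}}-1,\qquad r_\alpha=2\Big(\frac{\gamma_{in}}{\gamma_{out}}-1\Big)-\frac32r_\omega+\frac12r_m .$$

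Put $v=V_0/\hbar\omega_{out}$, so that $\lambda^2\simeq vw$. With the bulk quantities taken at $\alpha=\alpha_{out}$,

$$\Delta E=\hbar\omega_{out}[B_3+\Gamma_Ew+o(w)],\qquad\Delta m=m_{out}[M_3-1+\Gamma_mw+o(w)],\tag{5.3}$$

where

$$\Gamma_E=r_\omega B_3+r_\alpha\,\alpha\frac{dB_3}{d\alpha}+\frac v2(M_3-1),$$

$$\Gamma_m=r_m(M_3-1)+r_\alpha\,\alpha\frac{dM_3}{d\alpha}+4vbM_3^4.\tag{5.4}$$

Consider either of the two shifts. If its barrier value does not exceed its value in the well material, it has a peak by (5.2). In the opposite case, which SGD left open, it has a peak whenever the corresponding $\Gamma$ is positive. If $\Gamma<0$, the shift initially falls below the barrier value.

At weak coupling,

$$\Gamma_E=\alpha\Big(r_\omega+r_\alpha+\frac v{12}\Big)+O(\alpha^2),\qquad\Gamma_m=\frac\alpha6\Big(r_m+r_\alpha+\frac{9v}{20}\Big)+O(\alpha^2).\tag{5.5}$$

For GaAs/Al$_{0.3}$Ga$_{0.7}$As, the parametrization of SGD gives $V_0=227.9$ meV and the following values.

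| | $\alpha$ | $m/m_e$ | $\hbar\omega$ (meV) |
|---|---|---|---|
| Well | 0.0797 | 0.0665 | 36.25 |
| Barrier | 0.1001 | 0.09155 | 38.20 |

The barrier has the larger values of both $\alpha\hbar\omega$ and $\alpha m$. Substitution gives $r_m=-0.377$, $r_\omega=-0.051$, $r_\alpha=-0.253$ and $v=5.97$. The two brackets in (5.5) equal $0.19$ and $2.05$.

At weak coupling with these parameter ratios, the energy therefore has a true peak, although the computed curve of SGD is nearly monotonic. Confinement outweighs the averaging by a much smaller margin for the energy than for the mass. This agrees with their finding that only the mass peak is clearly visible. We have not bounded the $O(\alpha^2)$ terms in (5.5) at $\alpha_{out}\approx0.1$. The criterion (5.4) itself is exact.

## VI. Conclusions

For a symmetric single well, the polaron energy and mass lie between their 3D and 2D values at every coupling and every width. We have found their exact leading behavior in narrow and wide wells in terms of the bulk dispersion. For fixed material parameters this proves the two 3D limits and the peaks of both quantities to all orders in $\alpha$. For mean parameters it gives the explicit conditions (5.2)–(5.4) for a peak.

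These results concern the model with one effective phonon mode and make no claim about additional structure caused by interface modes. We have not shown that the peak is unique. It also remains open whether $M\ge M_3$ holds at all widths for asymmetric or multiple wells.

## References

1. F. M. Peeters, X. Wu, and J. T. Devreese, Phys. Rev. B **33**, 3926 (1986).
2. G. Q. Hai, F. M. Peeters, and J. T. Devreese, Phys. Rev. B **48**, 4666 (1993).
3. J. J. Shi, X. Q. Zhu *et al.*, Phys. Rev. B **55**, 4670 (1997).
4. Y. S. Zheng and T. Q. Lu, Physica B **212**, 395 (1995).
5. A. Matos-Abiague, Phys. Rev. B **65**, 165321 (2002).
6. M. A. Smondyrev, B. Gerlach, and M. O. Dzero, arXiv:cond-mat/0003009.
7. C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. **73**, 350 (2020).
8. S. Polzer, *Renewal approach for the energy–momentum relation of the Fröhlich polaron*, arXiv:2206.14425.
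9. R. Bazaes, C. Mukherjee, M. Sellke, and S. R. S. Varadhan, *Effective mass of the Fröhlich polaron and the Landau–Pekar–Spohn conjecture*, arXiv:2307.13058.
10. E. H. Lieb and R. Seiringer, *Equivalence of two definitions of the effective mass of a polaron*, arXiv:1304.1780.
11. M. Sellke, *Localization of random surfaces with monotone potentials and an FKG–Gaussian correlation inequality* (2024).
12. S. Polzer, *Stochastic ordering in regular polaron models*, arXiv:2612.31571.
13. U. Ekenberg, Phys. Rev. B **40**, 7714 (1989).
14. E. H. Lieb and K. Yamazaki, Phys. Rev. **111**, 728 (1958).
15. H. Spohn, Ann. Phys. (N.Y.) **175**, 278 (1987); J. Phys. A **21**, 1199 (1988).
16. W. Dybalski and H. Spohn, *Effective mass of the polaron – revisited*, arXiv:1908.03432.
17. M. Griesemer, E. H. Lieb, and M. Loss, Invent. Math. **145**, 557 (2001).
18. T. Miyao, J. Operator Theory **64**, 207 (2010).
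19. C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
20. T. W. Anderson, Proc. Am. Math. Soc. **6**, 170 (1955).
21. T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Secs. I.4.6 and VII.4.
22. H. Fröhlich, H. Pelzer, and S. Zienau, Philos. Mag. **41**, 221 (1950).
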